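\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\renewcommand{\L}{\mathcal L}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\sK}{\mathsf K}
\newcommand{\sH}{\mathsf H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\title{Optimal regularity of characteristic exponents\\ for transfer operator cocycles}
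\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a cocycle of positive transfer operators have inverse branches and weights of class $C^r$, $r>1$, in the parameter and the space variable. For uniform families, Sedro and Rugh proved that the top characteristic exponent is $C^{r-\epsilon}$. We prove that it is $C^r$, and we determine exactly how much uniformity this requires. Let $\theta$ bound the contraction of the inverse branches and let $A$ measure the size of the data. Over arbitrary ergodic bases, the law of $(\theta,A)$ guarantees a $C^r$ exponent if and only if $\theta<1$ and $A/(1-\theta)$ has all exponential moments. For independent compositions it does so if and only if $\E\theta^r<1$ and $\E A^r<\infty$. Under logarithmic integrability alone, the generator of the top Oseledets space is almost surely $C^{r-s}$ with values in $C^s$, $0<s<r$. At $s=0$, uniform families lose one logarithm, and this loss cannot be avoided.
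\end{abstract}

\section{Introduction}

For a cocycle of weighted transfer operators, the top characteristic exponent is the random counterpart of the topological pressure. Its dependence on parameters governs that of dimensions, means and variances. Ruelle \cite{Ru} proved that the exponent of a uniformly cone-contracting matrix cocycle is analytic, and this was extended to operators in \cite{Du,Rugh10}. Le Page \cite{LP} and Hennion \cite{He} studied the finite regularity of the exponent for independent matrices.

When the underlying maps have only finitely many derivatives and vary with the parameter, the transfer operator is not continuous in norm, and these results do not apply. The deterministic problem is treated in \cite{KKPW,Co,GL,BC}, among others. That the pressure can be smoother than the corresponding eigenvectors is familiar there, in particular from the work of Contreras \cite{Co}. The random problem was taken up by Sedro and Rugh \cite{SR}. For uniformly expanding maps and weights that are uniformly bounded in $C^r$, their main theorem gives a $C^{r-\epsilon}$ exponent, and a generator of the top Oseledets space which is $C^{r-s-\epsilon}$ with values in $C^s$, for every $\epsilon>0$.

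Later work has concentrated on physical measures, for which the exponent vanishes identically. Crimmins and Nakano \cite{CN} obtained higher-order quenched response for uniformly mixing cocycles, and Dragi\v cevi\'c and Hafouta \cite{DH26} allowed the base to vary. Dragi\v cevi\'c, Giulietti and Sedro \cite{DGS} proved quenched linear response for circle maps that expand on average, and showed that it can be destroyed by averaging over the base. Averaging becomes possible under mixing and moment assumptions \cite{DH24}. In two special independent models, a threshold of the form $\E\theta^r<1$ is known to appear. Havret \cite{Ha} found it for the expansion of the exponent of certain $2\times2$ matrices. Fu \cite{Fu} proved that it suffices, for integer $r$, to differentiate $r$ times the stationary measure of an affine system on the line.

We remove the loss $\epsilon$ from both conclusions of \cite{SR}. We also replace uniformity by moment conditions which are necessary and sufficient, both for general ergodic bases and for independent ones.

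Three steps lead to this. First, a single stationary process $R_n$ controls all derivatives of all compositions ending at time $n$. It is multilinear in the sizes of the individual operators, so no integrability is lost under independence. Second, after inducing on the times when $R_n$ is bounded, the cocycle is uniform in the space variable, and the non-uniformity reduces to a random rescaling of the parameter. Third, we do not differentiate the fixed point equation. We construct Taylor polynomials with exact remainders, integrate them over the base, and apply the converse of Taylor's theorem. The last order for the exponent uses only the positivity of the left eigenvector.

Several tools are borrowed. The scale of spaces and the extraction of the parameter come from \cite{GL,SR}. Inducing was used for maps expanding in the mean in \cite{MSU}. The equivariant objects of Section \ref{sec:cone} go back to Kifer \cite{Ki}, and we obtain explicit bounds for them by a coupling in the manner of \cite{KKM}.

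Section \ref{sec:cone} contains the estimates at a fixed parameter, and Section \ref{sec:loss} an abstract expansion result. They are combined in Section \ref{sec:app}. The counterexamples occupy Section \ref{sec:opt}, and the differential calculus is collected in Appendix \ref{app}. The rest of this introduction gives the precise statements.

\medskip

Let $M$ be a connected Riemannian manifold of finite diameter with a uniform atlas, as in \cite[Section 4]{SR}. Thus the charts $\eta:\V\to V$ are $L$-bi-Lipschitz onto convex open sets, every ball of radius $\delta_0$ lies in a chart, and the derivatives of each order of the transition maps are uniformly bounded and uniformly Lipschitz. Closed manifolds and bounded convex open sets qualify. Our questions are local in the parameter $u$, which ranges over an open ball $U$ of a Banach space. The base $(\Omega,\P,\tau)$ is invertible and ergodic. For a random object $X$ we write $X_n=X\circ\tau^n$.

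A \emph{modulus} is a continuous, concave, nondecreasing function $\varpi:[0,\infty)\to[0,1]$ with $\varpi(0)=0$ and $\varpi(1)=1$. It satisfies
\[
\varpi(t)\ge\min(t,1),\qquad \varpi(ct)\le\max(c,1)\varpi(t).
\]
We denote by $C_b^j$ the functions with bounded continuous derivatives up to order $j$; on $M$, elements of $C^0_b$ are also required to be uniformly continuous. In $C^{j,\varpi}$ the $j$-th derivative has modulus of continuity $O(\varpi)$. Norms on $M$ are suprema over charts. For $s=j+\alpha$ with $0<\alpha\le1$, we write $C^s$ for $C^{j,\varpi}$ with $\varpi(t)=\min(t,1)^\alpha$. For integer $s$ this means a Lipschitz derivative of order $s-1$, as in \cite{SR}.

Fix $k\ge1$ and a modulus $\varpi$. A map $\Phi$ between open sets of normed spaces has \emph{gauge} $K$ if
\[
\|D^j\Phi\|\le K^j\quad(1\le j\le k),\qquad
\|D^k\Phi(\xi)-D^k\Phi(\xi')\|\le K^k\varpi(K|\xi-\xi'|).
\]
A continuous map $\psi$ into $M$ has gauge $K$ if $\eta\circ\psi$ does, on its domain, for every chart $\eta$. Any $K\ge1$ which bounds the $C^{k-1,\varpi}$ norm of $D\Phi$ is a gauge.

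For each $\omega$, let $\pi_\omega:Y_\omega\to U\times M$ be a covering with nonempty, at most countable fibres. Given $\psi_\omega:Y_\omega\to M$ and $g_\omega:Y_\omega\to\R$, put
\[
\L^u_\omega\phi(y)=\sum_{z\in\pi_\omega^{-1}(u,y)}e^{g_\omega(z)}\phi(\psi_\omega(z)),
\qquad
\L^u_{m,n}=\L^u_{\tau^{n-1}\omega}\cdots\L^u_{\tau^m\omega}.
\]
Each sheet over $U\times\V$ gives a \emph{branch} $(\psi,g):U\times V\to M\times\R$; products carry the maximum norm. When the $\psi$ are the inverse branches of maps $T_{\omega,u}$, this is the usual weighted transfer operator.

\begin{hyp}\label{hyp}
We say that the cocycle is of \emph{class $C^{k,\varpi}$ with bounds $(\theta,A)$} if the following hold.
\begin{enumerate}
\item[(H1)] The random variables $\theta>0$ and $A\ge\max(1,\theta)$ satisfy $\E\log A<\infty$ and $\E\log\theta<0$.
\item[(H2)] In every branch of $\L_\omega$, both $\psi$ and $g$ have gauge $A(\omega)$, and $\|\partial_y\psi\|\le\theta(\omega)$ in the Riemannian metric.
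\item[(H3)] All the functions $\omega\mapsto\L^{u_n}_{\tau^n\omega}\cdots\L^{u_0}_\omega\one(y)$ are measurable, and $\E\|\log\L^u_\omega\one\|_\infty<\infty$ for each $u$.
\end{enumerate}
\emph{Class $C^r$} refers to $r=k+\alpha$ and $\varpi(t)=\min(t,1)^\alpha$, $0<\alpha\le1$.
\end{hyp}

The families of \cite[Section 4]{SR} satisfy this with constant $\theta<1$ and constant $A$. We call this the \emph{uniform case}. By Kingman's theorem, the characteristic exponent
\[
\chi(u)=\lim_{n\to\infty}\tfrac1n\log\|\L^u_{0,n}\one\|_\infty
\]
exists almost surely and in $L^1$, and is a finite constant.

\begin{theorem}\label{thm:exp}
Let $r>1$ and let the cocycle be of class $C^r$ with bounds $(\theta,A)$. Then $\chi\in C^r(U)$ under either of the following conditions.
\begin{enumerate}
\item[\rm(E)] $\theta<1$ almost surely, and $\displaystyle\E\exp\frac{cA}{1-\theta}<\infty$ for every $c>0$.
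\item[\rm(I)] The pairs $(\theta_n,A_n)$, $n\in\mathbb Z$, are independent, $\E\theta^r<1$ and $\E A^r<\infty$.
\end{enumerate}
Under {\rm(E)}, more generally, a cocycle of class $C^{k,\varpi}$ has $\chi\in C^{k,\varpi}(U)$, for every $k\ge1$ and every modulus $\varpi$.
\end{theorem}

The conclusion cannot be improved. On $M=U=(-1,1)$, the single branch $\psi=(y+u)/2$ with weight $g=G(y)$ has exponent $\chi=G$. The moment conditions cannot be improved either.

\begin{theorem}\label{thm:iff}
Let $r>1$ and let $\mathbb Q$ be the law of a pair satisfying {\rm(H1)}. Say that a cocycle has type $\mathbb Q$ if it is of class $C^r$ with bounds $(\theta,CA)$, where $(\theta,A)$ has law $\mathbb Q$ and $C\ge1$ is a constant.
\begin{enumerate}
\item All cocycles of type $\mathbb Q$ have a $C^r$ exponent if and only if {\rm(E)} holds.
\item All cocycles of type $\mathbb Q$ with independent $(\theta_n,A_n)$ have a $C^r$ exponent if and only if $\E\theta^r<1$ and $\E A^r<\infty$.
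\end{enumerate}
\end{theorem}

These criteria concern the law of the bounds; an individual cocycle may of course be smoother. For the generator, no assumption beyond Hypothesis \ref{hyp} is needed. Fix a probability measure $\ell$ on $M$.

\begin{theorem}\label{thm:gen}
Let the cocycle be of class $C^r$, $r=k+\alpha>1$. For almost every $\omega$ and all $u$, the uniform limit
\[
f_{\omega,u}=\lim_{n\to\infty}\L^u_{-n,0}\one\big/\ell(\L^u_{-n,0}\one)
\]
exists and belongs to $C^r(M)$. Moreover:
\begin{enumerate}
\item For almost every $\omega$ and every $0<s<r$, the map $u\mapsto f_{\omega,u}\in C^s(M)$ is $C^{r-s}$.
\item In the uniform case its $C^{r-s}$ norm is bounded in $\omega$. In that case also
\[
\|D_u^kf_{\omega,u}-D_u^kf_{\omega,v}\|_\infty\le C|u-v|^\alpha\log\big(2+|u-v|^{-1}\big).
\]
\item Neither the order $r-s$ nor the logarithm can be improved, even for a deterministic weight over the doubling map.
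\end{enumerate}
\end{theorem}

\begin{example}
Take finitely many $C^r$ families $T_{i,u}$ of covering maps of the circle, with $C^r$ weights, and compose them independently with probabilities $p_i$. Some of them may be diffeomorphisms or have attracting fixed points. The exponent is $C^r$ as soon as $\sum_ip_i(\inf_{u,x}|T_{i,u}'(x)|)^{-r}<1$.
\end{example}

\section{Cone contraction with random constants}\label{sec:cone}

Let the cocycle be of class $C^{k,\varpi}$. The letters $C,c$ denote positive constants which may change from line to line and do not depend on $\omega$, $u$ or the time indices. For $l\le p$ put
\[
\Theta_{l,p}=\theta_l\cdots\theta_{p-1},\qquad
\vartheta_{l,p}=\max\big(\Theta_{l,p},\Theta_{l,p}^{1/(k+1)}\big),
\]
with $\Theta_{l,l}=1$. Define an upper triangular matrix $\sK$, indexed by $\mathbb Z$, and a stationary process $R_n$ by
\begin{equation}\label{eq:R}
\sK_{l,l}=1,\quad \sK_{l,p+1}=\vartheta_{l,p}A_p\ \ (p\ge l),\qquad
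\sH=\sK^{k+2},\qquad R_n=\sum_{l\le n}\sH_{l,n}.
\end{equation}
The entry $\sH_{l,n}$ depends only on the pairs $(\theta_p,A_p)$ with $l\le p<n$.

Since $U\times V$ is simply connected, successive lifting defines on it the branches of $\L_{m,n}$. The following estimate is proved in Appendix \ref{app}.

\begin{prop}\label{prop:gauge}
Let $m<n$ and $a>0$. For the norm $\max(a|u|,|y|)$ on $U\times V$, every branch of $\L_{m,n}$ has gauge
\[
C\Big(R_n+\frac1a\sum_{m<p\le n}R_p\Big).
\]
In particular, for fixed $u$ it has gauge $CR_n$ in the variable $y$.
\end{prop}

\begin{lemma}\label{lem:temp}
Almost surely, all the $R_n$ are finite and $\log R_n=o(|n|)$.
\end{lemma}

\begin{proof}
Replacing $\theta$ by $\max(\theta,c)$ with $c$ small only increases $R$, so we may assume that $\log\theta$ is integrable. By Birkhoff's theorem there is $\lambda>0$ such that, for every $\epsilon>0$,
\[
\sK_{l,p}\le C_\epsilon(\omega)e^{-\lambda(p-l)+\epsilon(|l|+|p|)}.
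\]
Hence $\sH_{l,n}\le C'_\epsilon(\omega)(1+n-l)^{k+1}e^{-\lambda(n-l)+2(k+2)\epsilon(|l|+|n|)}$. Use $|l|\le|n|+(n-l)$, take $\epsilon$ small, and sum over $l$.
\end{proof}

We work on an invariant set of full measure, independent of $u$, on which this holds and on which the forward and backward orbits visit some set $\{R\le\text{const}\}$ infinitely often. The first-order distortion is measured by
\[
Z_n=L\sum_{l<n}A_l\Theta_{l+1,n},\qquad Z_n=LA_{n-1}+\theta_{n-1}Z_{n-1}.
\]
As $A_l\Theta_{l+1,n}\le\sK_{l,l+1}\sK_{l+1,n}$, we have $1\le Z_n\le LR_n$. Put
\[
\kappa_n=\frac{e^{-2Z_n\diam M}}{2Z_n},\qquad
\Pi_{m,n}=\prod_{m<l\le n}(1-\kappa_l),\qquad
Q_n=CR_n^{k+1}e^{CZ_n}.
\]
The constant in $Q_n$ will be increased finitely many times. The recursion for $Z$ gives $\theta_{l-1}\le(1-1/Z_l)Z_l/Z_{l-1}$, and so
\begin{equation}\label{eq:ThetaPi}
\Theta_{m,n}\le Z_n\Pi_{m,n}.
\end{equation}

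We call \emph{admissible} the classes $C^j_b$ and $C^{j,\varpi}$ with $0\le j\le k$ and, for a cocycle of class $C^r$, the classes $C^s$ with $0<s\le r$. We call \emph{regular} those with $j\ge1$ and all the $C^s$. For a regular class $E$, set $E^-=C_b^{j-1}$ if $E=C^j_b$, and $E^-=C^j_b$ if $E=C^{j,\varpi'}$ for some modulus $\varpi'$. Set $\sigma=s$ if $E=C^s$ with $s\le1$, and $\sigma=1$ otherwise.

In the next two lemmas $u$ is fixed and omitted from the notation.

\begin{lemma}\label{lem:eigen}
There are positive functionals $\nu_n$ on $C^0_b(M)$ and numbers $\lambda_n>0$ with $\nu_n(\one)=1$ and $\nu_{n+1}\circ\L_{n,n+1}=\lambda_n\nu_n$. The operators $P_{m,n}=\L_{m,n}/(\lambda_m\cdots\lambda_{n-1})$ satisfy
\begin{align}
\|P_{m,n}\phi\|_E&\le Q_n\|\phi\|_E&&(E\text{ admissible}),\label{eq:bd}\\
\|P_{m,n}\phi\|_E&\le Q_n\big(\Pi_{m,n}^\sigma\|\phi\|_E+\|\phi\|_{E^-}\big)&&(E\text{ regular}),\label{eq:LY}\\
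\|P_{m,n}\phi\|_\infty&\le Q_n\Pi_{m,n}^\sigma\|\phi\|_E&&(E\text{ regular},\ \nu_m(\phi)=0).\label{eq:dec0}
\end{align}
As $m\to-\infty$, $P_{m,n}\one$ converges uniformly to a function $\tilde f_n$. It satisfies $P_{n,n+1}\tilde f_n=\tilde f_{n+1}$, $\nu_n(\tilde f_n)=1$, $\Lip(\log\tilde f_n)\le2Z_n$ and $\|\tilde f_n\|_{C^{k,\varpi}}\le Q_n$.
\end{lemma}

\begin{proof}
Fix $y_*\in M$ and let
\begin{equation}\label{eq:nu}
\nu_n(\phi)=\lim_{p\to\infty}\L_{n,p}\phi(y_*)\big/\L_{n,p}\one(y_*),
\end{equation}
at first along a free ultrafilter. The stated relations hold with $\lambda_n=\nu_{n+1}(\L_{n,n+1}\one)$.

Let $\mathcal S_n$ be the set of positive $\phi$ with $\Lip(\log\phi)\le2Z_n$ and $\nu_n(\phi)=1$. Its elements satisfy $|\log\phi|\le2Z_n\diam M$. If $\phi\in\mathcal S_{n-1}$, then $\phi'=P_{n-1,n}\phi$ has
\[
\Lip(\log\phi')\le LA_{n-1}+2\theta_{n-1}Z_{n-1}\le2Z_n-1.
\]
It is enough to check this locally, since $M$ is a length space. Thus $\phi'\in\mathcal S_n$, and $\phi'-\kappa_n\ge(1-\frac1{2Z_n})\phi'$. It follows that $\phi'=\kappa_n+(1-\kappa_n)\phi''$ with $\phi''\in\mathcal S_n$. The constant $\kappa_n$ cancels in differences, so iteration gives
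\begin{equation}\label{eq:couple}
\|P_{m,n}(\phi_1-\phi_2)\|_\infty\le e^{2Z_n\diam M}\,\Pi_{m,n}\qquad(\phi_1,\phi_2\in\mathcal S_m).
\end{equation}

If $\phi\neq0$ is Lipschitz and $\nu_m(\phi)=0$, apply this to $\phi_1=\one+\phi/((1+\diam M)\Lip\phi)$ and $\phi_2=\one$. This proves \eqref{eq:dec0} when $\sigma=1$. If $\phi$ has $s$-H\"older constant $1$, then $\inf_x\{\phi(x)+\delta^{s-1}d(\cdot,x)\}$ is $\delta^{s-1}$-Lipschitz and lies within $\delta^s$ of $\phi$. Taking $\delta=\Pi_{m,n}$ gives the remaining case.

The weight of a branch of $\L_{m,n}$ oscillates by at most $CZ_n$ on $V$. The sum of $\sup_Ve^g$ over the branches is therefore at most $e^{CZ_n}\|\L_{m,n}\one\|_\infty$. Since $P_{m,n}\one\in\mathcal S_n$, the bounds \eqref{eq:bd} and \eqref{eq:LY} follow from Proposition \ref{prop:gauge}, Lemma \ref{lem:weighted} and \eqref{eq:ThetaPi}.

By recurrence, $\Pi_{m,n}\to0$ when $m\to-\infty$ or $n\to\infty$. So \eqref{eq:couple} shows that $P_{m,n}\one$ converges as $m\to-\infty$. The $C^{k,\varpi}$ bound passes to the limit by the Arzel\`a--Ascoli theorem.

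Finally, for Lipschitz $\phi$ the quantity $\|\L_{n,p}\phi/\L_{n,p}\one-\nu_n(\phi)\|_\infty$ is nonincreasing in $p$, by positivity. It tends to zero along the times at which $R_p$ is bounded, by \eqref{eq:dec0}. Hence \eqref{eq:nu} is an ordinary limit for Lipschitz $\phi$, and by density on $C^0_b$. In particular $\nu_n$ and $\lambda_n$ are stationary.
\end{proof}

The generator of Theorem \ref{thm:gen} is $f_{\omega,u}=\tilde f_0/\ell(\tilde f_0)$. We also note that \eqref{eq:bd} gives $\|\L_{0,n}\|_E\le Q_n\|\L_{0,n}\one\|_\infty$. Whenever the operator norms on $E$ have an exponential growth rate, that rate is therefore $\chi$, so our definition agrees with the one in \cite{SR}.

\begin{lemma}\label{lem:decay}
Let $E$ be regular and $m=l_0\le l_1\le\dots\le l_{k+2}=n$. If $\nu_m(\phi)=0$, then
\[
\|P_{m,n}\phi\|_E\le\Big(\prod_{i=1}^{k+2}Q_{l_i}\Big)\Big(\sum_{i=1}^{k+2}\Pi^\sigma_{l_{i-1},l_i}\Big)\|\phi\|_E.
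\]
\end{lemma}

\begin{proof}
Form the list $C^0_b,C^1_b,\dots,E^-,E$, and repeat $E$ until the list has $k+2$ terms. For $\|\phi\|_E=1$, let $x_i$ be the norm of $P_{m,l_i}\phi$ in the $i$-th space. By \eqref{eq:dec0}, $x_1\le Q_{l_1}\Pi^\sigma_{l_0,l_1}$. By \eqref{eq:LY} and \eqref{eq:bd},
\[
x_i\le Q_{l_i}\big(\Pi^\sigma_{l_{i-1},l_i}Q_{l_{i-1}}+x_{i-1}\big).
\]
The claim follows by induction.
\end{proof}

\section{Expansions with loss of regularity at a random scale}\label{sec:loss}

This section is abstract, and $(\Omega,\P,\tau)$ is any invertible probability-preserving system. Let $\A$ be one of the algebras $L^\infty(\P)$ and $\bigcap_{p<\infty}L^p(\P)$. Its \emph{norms} are the $L^\infty$ norm in the first case, and all the $L^p$ norms with $p<\infty$ in the second.

All objects depend on a point $u\in U$, omitted from the notation, and some depend on $h\in U-u$. We write $X\lesssim Y$ if $X\le C(\omega)Y$, where $C(\cdot)\in\A$ and the exceptional null set are independent of $u$ and $h$.

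We are given a modulus $\varrho$ and Banach spaces with continuous inclusions
\[
E_0\subset\dots\subset E_d,\qquad W_0\subset\dots\subset W_d,\qquad E_j\subset W_j.
\]
We are also given a constant $\gamma\ge1$ and a random variable $a\ge1$, independent of $u$, with $a_{\pm1}\le\gamma a$. Put $t=a|h|$. Consider random operators $P(h)$ on $W_d$, vectors $F(h)\in E_0$, numbers $q(h)>0$ and a functional $\nu\in W_d'$ such that
\begin{equation}\label{eq:rel}
P(h)F(h)=q(h)F_1(h),\qquad\nu(F(h))=1,\qquad\nu_1\circ P(0)=\nu.
\end{equation}
In particular $q(0)=1$. We assume the following.
\begin{enumerate}
\item[(A1)] $\|F(h)\|_{E_0}\lesssim1$, $\|\nu\|\lesssim1$ and $|\log q(h)|\lesssim1+t$. Also $1/q(h)\lesssim1$ when $t\le1$.
\item[(A2)] There are operator-valued homogeneous polynomials $P^{(i)}$ of degree $i$, with $P^{(0)}=P(0)$ and $\|P^{(i)}(h)\|_{E_j\to E_{i+j}}\lesssim t^i$ for $i+j\le d$. When $t\le1$,
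\begin{align*}
\Big\|P(h)-\sum_{l\le i}P^{(l)}(h)\Big\|_{E_j\to W_{i+j}}&\lesssim t^i\varrho(t)&&(i+j\le d),\\
\|P(h)-P(0)\|_{W_j\to W_{j+1}}&\lesssim t&&(j<d).
\end{align*}
\end{enumerate}

Let $P^{[n]}=P_{-1}(0)\cdots P_{-n}(0)$. One of the spaces above, say $E$, is \emph{mixing} if the norm of $P^{[n]}$ on $E\cap\ker\nu_{-n}$ is at most a random variable $\Gamma^{(n)}$, independent of $u$, such that
\[
\sum_{n\ge0}\gamma^{(d+1)n}\|\Gamma^{(n)}\|<\infty\quad\text{for each norm of }\A.
\]
A random vector $X(h)$ has an \emph{expansion of order $j$} if there are homogeneous polynomials $X^{(i)}$ of degree $i\le j$ such that
\[
\|X^{(i)}(h)\|_{E_i}\lesssim t^i,\qquad
\Big\|X(h)-\sum_{i\le j}X^{(i)}(h)\Big\|_{W_j}\lesssim t^j\varrho(t).
\]
The same definition applies to scalars. The polynomials are unique. If $\|X(h)\|_{W_j}\lesssim t^j$ for $t\ge1$, then the remainder needs to be estimated only for $t\le1$.

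\begin{prop}\label{prop:exp}
Assume {\rm(A1)} and {\rm(A2)}, and put $S(h)=F_1(h)-P(0)F(h)$.
\begin{enumerate}
\item If $d\ge1$ and $E_j,W_j$ are mixing for $j<d$, then $\log q$ and $S$ have expansions of order $d$.
\item If $E_j,W_j$ are mixing for $j\le d$, then $F$ has an expansion of order $d$.
\end{enumerate}
\end{prop}

The first assertion requires no decay on the weakest space. This is why the exponent loses no regularity.

\begin{proof}
Write $\Delta=P(h)-P(0)$. From \eqref{eq:rel},
\begin{equation}\label{eq:S}
q-1=\nu_1(\Delta F),\qquad S=\Delta F-(q-1)F_1,\qquad\nu_1(S)=0.
\end{equation}
The difference $G=F(h)-F(0)$ lies in $\ker\nu$ and solves $G_1=P(0)G+S$. Since $W_0$ is mixing and $\|G\|_{W_0}\lesssim1$, we get
\begin{equation}\label{eq:series}
F(h)=F(0)+\sum_{n\ge0}P^{[n]}S_{-n-1}(h).
\end{equation}
We use the next two steps alternately, for $j=0,1,\dots,d$.

\emph{Step 1. If $j=0$, or if $F$ has an expansion of order $j-1$, then $S$ has one of order $j$, and so does $q$ in the range $t\le1$.}

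As $\|S\|_{E_0}\lesssim1$, we may suppose $t\le1$. For $j=0$ we have $\|\Delta F\|_{W_0}\lesssim\varrho(t)$, and \eqref{eq:S} gives the claim.

For $j\ge1$, write $F=\sum_{i<j}F^{(i)}+\mathcal R$. By (A2), $\|\Delta\mathcal R\|_{W_j}\lesssim t^j\varrho(t)$ and
\[
\Big\|\Delta F^{(i)}-\sum_{l=1}^{j-i}P^{(l)}F^{(i)}\Big\|_{W_j}\lesssim t^j\varrho(t),
\qquad\|P^{(l)}F^{(i)}\|_{E_{i+l}}\lesssim t^{i+l}.
\]
So $\Delta F$, and hence $q-1$, have expansions of order $j$ without constant term. In particular $|q-1|\lesssim t$. Since $a_1\le\gamma a$, the same computation applies with multiplication by $q-1$ in place of $\Delta$ and with $F_1$ in place of $F$; here we use $t\le\varrho(t)$. Thus $(q-1)F_1$, and so $S$, have expansions of order $j$.

\emph{Step 2. If $S$ has an expansion of order $j$, and $E_0,\dots,E_j,W_j$ are mixing, then $F$ has one of order $j$.}

By uniqueness of expansions, the polynomials and the remainder of $S$ all lie in $\ker\nu_1$. Insert them in \eqref{eq:series}. We have $t_{-n-1}\le\gamma^{n+1}t$, and so $\varrho(t_{-n-1})\le\gamma^{n+1}\varrho(t)$. The required bounds therefore hold with the random constant
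\[
\sum_{n\ge0}\gamma^{(d+1)(n+1)}\,\Gamma^{(n)}(\omega)\,C(\tau^{-n-1}\omega),
\]
which belongs to $\A$ by H\"older's inequality.

It remains to pass from $q$ to $\log q$. For $t\le1$,
\[
\Big|\log q+\sum_{i=1}^d\frac{(1-q)^i}{i}\Big|\le|q-1|^{d+1}\max(1,q^{-d-1})\lesssim t^{d+1},
\]
and we substitute the expansion of $q$. For $t\ge1$ we have $|\log q|\lesssim t^d$ by (A1).
\end{proof}

\section{Dynamical applications}\label{sec:app}

\subsection{Two choices of base}\label{sub:base}

We apply Section \ref{sec:loss} over the first return map $\hat\tau$ to a set $\hat\Omega\subset\Omega$, with return time $N$. Subscripts on the quantities of Section \ref{sec:cone} still refer to $\tau$. There are two constructions.

\medskip\noindent\textbf{(a) Under condition (E).} Take $\hat\Omega=\Omega$, $N=1$, $a=\gamma=1$ and $\A=\bigcap_{p<\infty}L^p$. The branches of $\L_{0,1}$ have gauge $K=A$, and $e^K\in\A$.

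\begin{lemma}\label{lem:E}
Under {\rm(E)} we have $Q\in\A$. For all $\sigma>0$ and $p<\infty$, the norm $\|\Pi_{0,n}^\sigma\|_p$ decays faster than any power of $n$.
\end{lemma}

\begin{proof}
Let $X\ge1$ belong to $\A$. By H\"older's inequality and stationarity, for every integer $j\ge1$,
\begin{equation}\label{eq:superpoly}
\Big\|\prod_{l=1}^n(1-1/X_l)^\sigma\Big\|_p\le\|e^{-\sigma n/X}\|_p\le j!\,(\sigma n)^{-j}\|X^j\|_p.
\end{equation}
Put $B=A/(1-\theta)$. Since $\theta\le1-1/B$, all $L^p$ norms of $\vartheta_{0,n}$ decay faster than any power. The same follows for $\sK_{0,n}$ and then for $\sH_{0,n}$. So $R\in\A$.

Next, $Z_0/L=\sum_{l<0}(1-\theta_l)\Theta_{l+1,0}B_l$, and the coefficients of the $B_l$ sum to $1$. By convexity,
\[
e^{cZ_0/L}\le\sum_{l<0}\Theta_{l+1,0}\,e^{cB_l}.
\]
The right side is integrable for every $c$. Hence $e^Z$, $Q$ and $1/\kappa$ belong to $\A$. Now apply \eqref{eq:superpoly} with $X=1/\kappa$.
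\end{proof}

Taking equally spaced times (up to rounding) in Lemma \ref{lem:decay}, we see that every regular class is mixing for the operators $P_{m,n}$.

\medskip\noindent\textbf{(b) In general.} Take $\hat\Omega=\{R\le R_*\}$, with $R_*$ large enough for this set to have positive measure, and $\A=L^\infty$. On $\hat\Omega$, $Q$ is bounded above and $\kappa$ is bounded below. Choose the times in Lemma \ref{lem:decay} evenly among the return times. For each regular class this gives the bound $\Gamma^{(n)}=C\zeta^n$ over $n$ returns, with a constant $\zeta<1$.

Only finitely many classes are used at a time, and we shall have $d\le k$. We can thus fix $\gamma>1$ with $\gamma^{k+1}\zeta<1$, and these classes are then mixing. Put
\begin{equation}\label{eq:a}
b=\sum_{p=1}^NR_p,\qquad a=\sup_{j\in\mathbb Z}\gamma^{-|j|}\,b\circ\hat\tau^j.
\end{equation}
The $j$-th return time grows linearly, so Lemma \ref{lem:temp} shows that $a$ is finite almost surely, simultaneously for all $\gamma>1$. Clearly $a\circ\hat\tau^{\pm1}\le\gamma a$. By Proposition \ref{prop:gauge}, the branches of $\L_{0,N}$ have the constant gauge $K=C(R_*+1)$ for the norm $\max(a|u|,|y|)$.

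\begin{lemma}\label{lem:I}
Under {\rm(I)}, if $R_*$ is large enough, then $\int_{\hat\Omega}a^r\,d\P<\infty$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\|\vartheta_{0,n}\|_r\le2\|\theta\|_r^{n/(k+1)}$. The entry $\sH_{l,p}$ is a sum of at most $(1+p-l)^{k+1}$ products of entries of $\sK$ over adjacent intervals, and the factors in each product are independent. Hence there is $\rho<1$ such that
\[
\|\sH_{l,p}\|_r\le C\rho^{p-l}.
\]

Let $\mathcal E_n$ be the event that $R_1,\dots,R_n$ all exceed $R_*$, with $\mathcal E_n=\Omega$ for $n\le0$. We first show that $\P(\mathcal E_n)$ decays exponentially. Define $x$ by $R_*=1+x\sum_{j\ge1}\rho^{j/2}$. Call a nonempty interval $[l,p)$ \emph{bad} if $\sH_{l,p}>x\rho^{(p-l)/2}$. This has probability at most $(C/x)\rho^{(p-l)/2}$, and disjoint intervals are independent. If $R_p>R_*$, some $[l,p)$ is bad. So on $\mathcal E_n$ there is a string of adjacent bad intervals which ends at $n$ and has total length at least $n$. For $R_*$ large,
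\[
\P(\mathcal E_n)\le\rho^{n/4}\sum_{i\ge1}\Big(\frac Cx\sum_{j\ge1}\rho^{j/4}\Big)^i\le\rho^{n/4}\qquad(n\ge1).
\]

Now $b\le R_*+\sum_{p\ge1}R_p\one_{\mathcal E_p}$. For $l\le p$ we have $\mathcal E_p\subset\mathcal E_l$, and $\mathcal E_l$ is independent of $\sH_{l,p}$. Therefore
\[
\|b\,\one_{\hat\Omega}\|_r\le R_*+C\sum_{p\ge1}\sum_{l\le p}\rho^{p-l}\,\P(\mathcal E_l)^{1/r}<\infty.
\]
Finally $\int_{\hat\Omega}a^r\,d\P\le\sum_j\gamma^{-r|j|}\int_{\hat\Omega}b^r\,d\P$.
\end{proof}

\subsection{Two scales of spaces}\label{sub:scales}

In either construction, fix $u$, let $\nu_n,\lambda_n$ be those of the parameter $u$, and put
\[
\nu=\nu_0,\qquad P(h)=\frac{\L^{u+h}_{0,N}}{\lambda_0\cdots\lambda_{N-1}},\qquad
F(h)=\frac{f_{\omega,u+h}}{\nu(f_{\omega,u+h})},\qquad q(h)=\nu_N\big(P(h)F(h)\big).
\]
The relations \eqref{eq:rel} hold over $\hat\tau$. For the exponent we use the scale
\begin{equation}\label{eq:scale1}
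d=k,\qquad E_j=C^{k-j,\varpi},\qquad W_j=C_b^{k-j},\qquad\varrho=\varpi.
\end{equation}
For the generator, in class $C^r$, we write $r-s=d+\beta$ with $d$ an integer and $0<\beta\le1$, and use
\begin{equation}\label{eq:scale2}
E_j=C^{r-j},\qquad W_j=C^{r-j-\beta},\qquad\varrho(t)=\min(t,1)^\beta.
\end{equation}
In \eqref{eq:scale1} the spaces with $j<d$ are regular. In \eqref{eq:scale2} all are regular, and $W_d=C^s$.

\begin{lemma}\label{lem:verify}
Conditions {\rm(A1)} and {\rm(A2)} hold for both constructions and both scales.
\end{lemma}

\begin{proof}
In both constructions $e^K$, $e^Z$ and $Q$ belong to $\A$.

Since $\Lip(\log F(h))\le2Z$ and $\nu(F(h))=1$, we have $|\log F(h)|\le CZ$. Lemma \ref{lem:eigen}, at the parameter $u+h$, then gives $\|F(h)\|_{E_0}\lesssim1$. Each weight changes by at most $Kt$ between $u$ and $u+h$, and $\nu_N(P(0)\one)=1$. So $|\log q(h)|\le CZ+Kt$. This proves (A1).

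For (A2), take a chart and let $X=\{h\in U-u:a|h|<2\}\times V$, with the norm $\max(a|h|,|y|)$. Each weight oscillates by at most $CK$ on $X$. Summing Lemma \ref{lem:weighted} over the branches shows that $\Phi(h,y)=P(h)\phi(y)$ satisfies
\[
\|\Phi\|_{E(X)}\le CK^{k+1}e^{CK}\|P(0)\one\|_\infty\|\phi\|_E\lesssim\|\phi\|_E
\]
for every admissible $E$. For $\phi\in E_j$ set $P^{(i)}(h)\phi=\frac1{i!}\partial_h^i\Phi(0,\cdot)h^i$. The bound on $P^{(i)}$ is immediate. For $i\ge1$ the remainder of order $i$ equals, pointwise,
\[
\int_0^1\frac{(1-v)^{i-1}}{(i-1)!}\big[\partial_h^i\Phi(vh,\cdot)-\partial_h^i\Phi(0,\cdot)\big]h^i\,dv.
\]
So each of the remaining bounds reduces to an estimate of $\Psi(h,\cdot)-\Psi(0,\cdot)$, where $\Psi$ is $\Phi$ or one of its $h$-derivatives. For \eqref{eq:scale1}, this difference is at most $\varpi(t)\|\Psi\|_{C^{l,\varpi}}$ in $C^l_b$, and at most $t\|\Psi\|_{C^l_b}$ in $C_b^{l-1}$. For \eqref{eq:scale2}, apply Lemma \ref{lem:extract} with the exponents $\beta$ and $1$.
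\end{proof}

\subsection{Proof of Theorem \ref{thm:exp}}

Use the scale \eqref{eq:scale1}. Take construction (a) under (E), and construction (b) with Lemma \ref{lem:I} under (I). For fixed $h$, the variable $q(h)$ is an iterated limit of ratios of the quantities in (H3), so it is measurable. By (A1), $\log q(h)$ is integrable. We claim that
\begin{equation}\label{eq:chi}
\chi(u+h)-\chi(u)=\int_{\hat\Omega}\log q(h)\,d\P.
\end{equation}
Let $n$ be the $j$-th return time. Iterating \eqref{eq:rel} gives
\[
\nu_n\big(\L^{u+h}_{0,n}F(h)\big)=\lambda_0\cdots\lambda_{n-1}\prod_{i<j}q(h)\circ\hat\tau^i.
\]
The logarithm of the left side differs from $\log\|\L^{u+h}_{0,n}\one\|_\infty$ by at most $C(Z_0+Z_n)=o(n)$. Subtract the same identity for $h=0$ and divide by $n$. Since $j/n\to\P(\hat\Omega)$, Birkhoff's theorem for $\hat\tau$ gives \eqref{eq:chi}.

By Proposition \ref{prop:exp}(1), $\log q$ has an expansion of order $k$. Its terms are limits of finite differences, hence measurable for each $h$. Integrating them gives polynomials $p_u$ of degree at most $k$, with coefficients at $u$ bounded uniformly in $u$, such that
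\[
|\chi(u+h)-p_u(u+h)|\le|h|^k\int_{\hat\Omega}C(\omega)\,a^k\varpi(a|h|)\,d\P.
\]
Under (E), $a=1$ and $C(\cdot)$ is integrable, so the right side is $O(|h|^k\varpi(|h|))$. Under (I), $C(\cdot)$ is bounded, so it is at most $C|h|^r\int_{\hat\Omega}a^r\,d\P$. Lemma \ref{lem:converse} completes the proof.\qed

\begin{rem}
Independence was used only in Lemma \ref{lem:I}. That proof works unchanged if $\E\Theta_{0,n}^r$ decays exponentially and $\E[XY]\le C\,\E X\,\E Y$ whenever $X\ge0$ depends on $(\theta_n,A_n)_{n<0}$ and $Y\ge0$ on $(\theta_n,A_n)_{n\ge0}$. The latter holds, for instance, when the bounds are functions of the state of an irreducible finite Markov chain.
\end{rem}

\subsection{Proof of Theorem \ref{thm:gen}, parts 1 and 2}

Existence was shown in Lemma \ref{lem:eigen}. Use construction (b) and the scale \eqref{eq:scale2}. By Proposition \ref{prop:exp}(2), $F(h)$ agrees in $C^s$ with a polynomial of degree $d$ up to $C(a|h|)^{r-s}$. The number $\ell(F(h))$ is bounded below, so the same holds for $f_{\omega,u+h}=F(h)/\ell(F(h))$. The constants and $a$ do not depend on $u$. Lemma \ref{lem:converse} gives part 1 on $\hat\Omega$, and we let $R_*\to\infty$ along the integers.

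In the uniform case $R$ is constant. We can then take $\hat\Omega=\Omega$, and $a$ is constant, so all bounds are uniform in $\omega$.

For the logarithmic estimate use the scale \eqref{eq:scale1}. By Proposition \ref{prop:exp}(1), $S$ has an expansion of order $k$. All the $E_j$ are mixing, including $E_k=C^\alpha$, so its polynomial terms can be summed in \eqref{eq:series}. Its remainder is $O(|h|^r)$ in $C^0_b$ and bounded in $C^\alpha$. By \eqref{eq:bd} and \eqref{eq:dec0}, the remainders contribute at most
\[
C\sum_{n\ge0}\min(|h|^r,\zeta^n)\le C|h|^r\log(2+|h|^{-1})
\]
in the supremum norm, for some $\zeta<1$. Divide by $\ell(F(h))$ and apply Lemma \ref{lem:converse}, noting that $\delta^\alpha\log(2+1/\delta)$ is comparable to a nondecreasing function.\qed

\subsection{Applications: integer regularity and Hausdorff dimension}

The freedom in the modulus also removes the loss of a derivative for data with $k$ continuous derivatives. No equicontinuity in $\omega$ is needed.

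\begin{corol}
Assume {\rm(H3)}. Suppose that $\|\partial_y\psi\|\le\theta_*<1$, and that the derivatives of orders $1,\dots,k$ of all branches are bounded by a constant. Suppose that, for each $\omega$, the $k$-th derivatives of the branches have a common modulus of continuity $o_\omega$, measurable in $\omega$. Then $\chi$ is $k$ times continuously differentiable.
\end{corol}

\begin{proof}
We may take $o_\omega$ nondecreasing and bounded by a constant. Choose $1\ge t_n\downarrow0$ with $\P(o_\omega(t_n)>1/n)\le e^{-n^2}$. The function
\[
\varpi(t)=\sum_{n\ge1}\frac{\min(1,t/t_{n+1})}{n(n+1)}
\]
is a modulus, and $\varpi(t)\ge1/n$ for $t\ge t_{n+1}$. Let $n(\omega)\ge1$ be the least index from which $o_\omega(t_n)\le1/n$ always holds. Then $o_\omega\le Cn(\omega)\varpi$, so the cocycle is of class $C^{k,\varpi}$ with $A=Cn(\omega)$. This variable has all exponential moments, and (E) holds.
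\end{proof}

For the second application, consider the random cookie-cutters on an interval of \cite[Section 4.6]{SR}. Assume that their inverse branches are uniformly bounded in $C^{r+1}$, with $r>1$, and that $c\le|\partial_y\psi|\le\theta_*<1$. Let $\chi(u,t)$ be the exponent for the weight $g=t\log|\partial_y\psi|$. By the random Bowen formula \cite[Theorem 5.3]{Rugh08}, the almost sure Hausdorff dimension of the repeller is the unique zero of $\chi(u,\cdot)$.

\begin{corol}
This dimension is locally a $C^r$ function of $u$.
\end{corol}

\begin{proof}
By Theorem \ref{thm:exp}, $\chi$ is locally $C^r$ in $(u,t)$. Also $\partial_t\chi\le\log\theta_*<0$. Apply the implicit function theorem.
\end{proof}

\section{Optimality}\label{sec:opt}

The moment conditions are unchanged when $A$ is multiplied by a constant. So sufficiency in Theorem \ref{thm:iff} follows from Theorem \ref{thm:exp}, and we turn to necessity. Throughout, $U=(-1,1)$. In every example the branches are injective with disjoint images, so the operators are transfer operators of maps.

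\subsection{Independent compositions}

Let the base be the Bernoulli shift with marginal $\mathbb Q$, and let $M=(-2,2)$. Fix a bounded nondecreasing $G\in C^r(\R)$ with $G(x)=\max(x,0)^r$ for $x\le1$. In both examples there is a single branch, and we show that
\begin{equation}\label{eq:notCr}
\chi(u)=0\quad(u\le0),\qquad u^{-r}\chi(u)\to\infty\quad(u\downarrow0).
\end{equation}
This is impossible for a $C^r$ function.

Suppose $\E A^r=\infty$. Take $\psi=\min(\theta,1)y$ and $g=G(Au)$, which have gauge $CA$. Then $\chi(u)=\E G(Au)$. This vanishes for $u\le0$, and is at least $u^r\,\E[A^r;A\le1/u]$ for $u>0$.

Suppose $\E\theta^r\ge1$. Let $\Sigma:\R\to(-2,2)$ be smooth with bounded derivatives, with $0<\Sigma'\le1$ and $\Sigma(x)=x$ on $[-1,1]$. Take
\[
\psi=\Sigma(\theta y+u),\qquad g=G(y).
\]
The gauge is again $CA$. We have $\log\L^u_{0,n}\one(y)=\sum_{l=1}^nG(x_l)$, where $x_n=y$ and $x_l=\Sigma(\theta_lx_{l+1}+u)$.

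If $u\le0$, then $x_l\le2\Theta_{l,n}$. Since $\E G(2\Theta_{0,j})\to0$, it follows that $\chi(u)=0$.

If $u>0$, take $y=0$. Then $x_{n-j}$ has the law of $X^{(j)}=\psi_0\circ\dots\circ\psi_{j-1}(0)$, which is nondecreasing in $j$. Hence $\chi(u)\ge\E G(X^{(j)})$ for every $j$. For fixed $j$ and $\omega$, we have $X^{(j)}=u\sum_{i<j}\Theta_{0,i}$ once $u$ is small. By Fatou's lemma,
\[
\liminf_{u\downarrow0}u^{-r}\chi(u)\ge\E\Big(\sum_{i<j}\Theta_{0,i}\Big)^r\ge\sum_{i<j}(\E\theta^r)^i\ge j.
\]
This proves \eqref{eq:notCr}, and with it part 2 of Theorem \ref{thm:iff}.

\subsection{Ergodic compositions}

Suppose that (E) fails. We build a cocycle which, for long stretches of time, behaves like a metastable ferromagnet with an exponentially decaying interaction, in the spirit of Kac's model \cite{Kac}.

We may assume $\theta<1$. If not, enlarge the probability space by an independent variable $v$, uniform on $(0,1)$, and use $\min(\theta,1-v)$ in place of $\theta$ in the construction. The original $\theta$ remains a valid bound, and (E) still fails because $\E(1/v)=\infty$.

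Put $B=A/(1-\theta)$ and $\beta=\min(r-1,1)$. As (E) fails, there is $c_0>0$ such that
\begin{equation}\label{eq:Lambda}
\Lambda=\lfloor e^{c_0B}\rfloor\quad\text{satisfies}\quad\E\Lambda^{\beta/2}=\infty.
\end{equation}
Take the Bernoulli shift whose marginal is the given probability reweighted by $1/\Lambda$ and normalized. Let $\tau$ be the tower map of height $\Lambda$ over it. This is invertible and ergodic. The variables $\theta,A,\Lambda$ are constant on columns, and under the normalized tower measure they have their original joint law.

Put $J=4(c_0+2)A$. On $(-2,2)$ take two branches $\psi^\pm$, with weights $e^{g^\pm}=p^\pm(y)e^{u\psi^\pm(y)}$, where
\begin{align*}
\psi^\pm(y)&=\pm\big(1+\tfrac\theta4(y+2)\big),&p^\pm&=\tfrac12&&\text{on the top level of a column},\\
\psi^\pm(y)&=\theta y\pm(1-\theta),&p^\pm&=(1+e^{\mp2Jy})^{-1}&&\text{on the other levels}.
\end{align*}
This cocycle has type $\mathbb Q$. To make the images disjoint, add a second coordinate $y'\in(-2,2)$ on which the branches act by $y'\mapsto\theta y'/4\pm1$. This does not change $\chi$.

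Consider the Markov chain which applies $\psi^\pm$ with probability $p^\pm$, running from time $n$ down to time $0$. Write $\mathbf P$ and $\mathbf E$ for its law and expectation. Then $\L^u_{0,n}\one(y)$ is the expectation of $e^{u\mathsf S}$, where $\mathsf S$ is the sum of the $n$ points visited after $y$. The chain enters each column at the top. Let $y_1,\dots,y_\Lambda$ be the points it produces in one column. Given the point of entry, their joint law is symmetric under a change of sign, and $|y_1|>1$.

We claim that $|\sum_iy_i|\ge\Lambda/2$ with probability at least $1/2$. By symmetry, condition on $y_1>1$ and put $z_i=1-y_i$. Then $z_1<0$ and
\[
z_{i+1}=\theta z_i+2(1-\theta)\xi_i,
\]
where $\xi_i$ indicates the choice of $\psi^-$. That choice has probability at most $e^{-J}$ while $z_i\le1/2$. So, up to and including the first time it exceeds $1/2$, $z_i$ is dominated by
\[
\bar z_i=2(1-\theta)\sum_{j=0}^{i-2}\theta^j\bar\xi_{i-1-j},
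\]
where the $\bar\xi$ are independent Bernoulli variables of mean $e^{-J}$. By convexity, $e^{J\theta^j}-1\le\theta^je^J$. Therefore
\[
\mathbf E\exp\frac{J\bar z_i}{2(1-\theta)}\le\prod_{j\ge0}(1+\theta^j)\le e^{1/(1-\theta)},
\qquad
\mathbf P(\bar z_i>\tfrac12)\le\exp\frac{1-J/4}{1-\theta}\le e^{-(c_0+1)B}.
\]
Summing over $i\le\Lambda$, the probability that some $y_i$ is less than $1/2$ is at most $e^{-B}\le1/2$. This proves the claim.

Whatever the point of entry, a column thus contributes a factor
\[
\mathbf Ee^{u\sum y_i}=\mathbf E\cosh\Big(u\sum y_i\Big)\ge\tfrac12\big(1+\cosh(u\Lambda/2)\big)=\cosh^2(u\Lambda/4).
\]
Multiplying over the columns and applying the ergodic theorem, we obtain
\[
\chi(u)\ge\E\Big[\frac2\Lambda\log\cosh\frac{u\Lambda}4\Big]\ge c|u|\,\P(\Lambda\ge1/|u|),\qquad\chi(0)=0.
\]
If $\chi$ were $C^r$, then $\chi'(0)=0$, since $0$ is a minimum. So $\chi(u)=O(|u|^{1+\beta})$, and $\P(\Lambda\ge x)=O(x^{-\beta})$. This contradicts \eqref{eq:Lambda} and completes the proof of Theorem \ref{thm:iff}.\qed

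\subsection{The generator}

We prove part 3 of Theorem \ref{thm:gen}. Let $Tx=2x$ on $\R/\mathbb Z$. Take a smooth function $\varphi$ supported in $(3/4,3/2)$ with $\varphi(1)=1$, and put
\[
w_u(x)=\sum_{j\ge1}2^{-jr}\varphi(2^ju)\sum_{n=0}^{j-1}\cos(2\pi2^nx).
\]
For each $u$ at most one $j$ contributes. As a function of the preimage $x$, take the weight
\[
g=w_u\circ T-w_u-\log2=\sum_{j\ge1}2^{-jr}\varphi(2^ju)\big(\cos(2\pi2^jx)-\cos2\pi x\big)-\log2.
\]
The terms have disjoint supports, and their derivatives of order $i$ are $O(2^{j(i-r)})$. So $g$ is $C^r$ in $(u,x)$.

The transfer operator is conjugate, by multiplication by $e^{w_u}$, to the average over the two preimages. Hence $f_u=e^{w_u}/\ell(e^{w_u})$. In particular $f_u=\one$ for $u\le0$, so the Taylor polynomials of $f$ at $0$ are constant. At $u=2^{-j}$, however,
\[
\log\frac{f_u(0)}{f_u(1/3)}=\frac32\,u^r\log_2\frac1u,\qquad\|f_u-\one\|_{C^s}\ge cu^{r-s}.
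\]
The second bound follows from the Fourier coefficient of $\log f_u$ at frequency $2^{j-1}$. The first relation excludes any modulus $o(\delta^\alpha\log(1/\delta))$ for $D^k_uf$ in the supremum norm. The second excludes any order greater than $r-s$ in $C^s$.\qed

\appendix

\section{Differential calculus}\label{app}

\subsection{Long compositions: proof of Proposition \ref{prop:gauge}}

A branch of $\L_{m,n}$ on $U\times V$ is given by maps
\[
x_n=\eta^{-1}(y),\qquad z_l=(u,x_l),\qquad x_l=\psi_l\circ z_{l+1}\quad(m\le l<n),
\]
where $(\psi_l,g_l)$ is locally a branch of $\L_{l,l+1}$. Its two components are $x_m$ and $\sum_lg_l\circ z_{l+1}$. The rescaled norm is used only in the source $U\times V$; the maps $\psi_l,g_l$ keep their original norms. Put
\[
w^{(0)}_l=a^{-1}\one_{m<l\le n}+\one_{l=n},\qquad w^{(j)}=\sK^jw^{(0)}.
\]
Then $w^{(j+1)}_l=w^{(j)}_l+\sum_{l\le p<n}\vartheta_{l,p}A_pw^{(j)}_{p+1}$, and
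\begin{equation}\label{eq:sumw}
\sum_{m\le l\le n}w^{(k+2)}_l\le R_n+a^{-1}\sum_{m<p\le n}R_p.
\end{equation}

\emph{Derivatives.} We claim that, in any charts around the points of the orbit,
\begin{equation}\label{eq:Dj}
\|D^jx_l\|\le C\big(w_l^{(j)}\big)^j\qquad(1\le j\le k,\ m\le l\le n).
\end{equation}
At time $n$ we always use the chart $\eta$. Since $\|Du\|=1/a$, the same bound then holds for $z_l$ when $l>m$. By the Fa\`a di Bruno formula,
\begin{equation}\label{eq:FdB}
D^jx_l=\partial_y\psi_l\cdot D^jx_{l+1}+\Xi_l^j.
\end{equation}
Here $\Xi^1_l=\partial_u\psi_l\cdot Du$. For $j\ge2$, $\Xi^j_l$ is a bounded number of terms $D^i\psi_l[D^{j_1}z_{l+1},\dots,D^{j_i}z_{l+1}]$ with $i\ge2$ and $j_1+\dots+j_i=j$. By induction on $j$,
\[
\|\Xi^j_l\|\le C\big(A_lw^{(j-1)}_{l+1}\big)^j.
\]
The product $\partial_y\psi_l\cdots\partial_y\psi_{p-1}$ has norm at most $L^2\Theta_{l,p}$. Solving \eqref{eq:FdB} and using $\Theta_{l,p}\le\vartheta_{l,p}^j$, we get for $l<n$
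\[
\|D^jx_l\|\le C\sum_{l\le p<n}\Theta_{l,p}\big(A_pw^{(j-1)}_{p+1}\big)^j
\le C\Big(\sum_{l\le p<n}\vartheta_{l,p}A_pw^{(j-1)}_{p+1}\Big)^j.
\]
The initial term $D^jx_n$ vanishes for $j\ge2$. For $j=1$ it is absorbed in the term $p=n-1$, because $\theta\le A$. This proves \eqref{eq:Dj}.

\emph{Increments.} Take two points $\xi,\xi'$ at distance $\delta$, and put $\Phi(w)=w^k\varpi(w\delta)$. The ratio $\Phi(w)/w$ is nondecreasing, and $\Phi(w)/w^{k+1}$ is nonincreasing. Consequently $\Phi$ is superadditive, and
\begin{equation}\label{eq:Phi}
c\,\Phi(w)\le\Phi(cw)\quad(c\ge1),\qquad\Theta_{l,p}\Phi(w)\le\Phi(\vartheta_{l,p}w).
\end{equation}
If the image under $x_l$ of the segment $[\xi,\xi']$ lies in one chart, use that chart at both points. Otherwise use arbitrary charts; in that case $w^{(1)}_l\delta\ge c$. Write $\Delta$ for the difference between coordinate expressions at $\xi$ and at $\xi'$. With $w=w^{(k)}_{l+1}$ we have
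\begin{align*}
\|\Delta D^jz_{l+1}\|&\le Cw^j\varpi(w\delta)&&(1\le j<k),\\
\|\Delta(D^i\psi_l\circ z_{l+1})\|+\|\Delta(D^ig_l\circ z_{l+1})\|&\le CA_l^i\varpi(A_lw\delta)&&(1\le i\le k).
\end{align*}
Indeed, when the argument of $\varpi$ exceeds a small constant, each estimate follows from the supremum bounds. Otherwise the relevant images of the segment lie in single charts, and the same branch $(\psi_l,g_l)$ is used along it. The estimates then follow from the mean value inequality along the path or, for $i=k$, from the gauge condition.

Taking differences in \eqref{eq:FdB}, one factor at a time, gives
\[
\Delta D^kx_l=\partial_y\psi_l(z_{l+1}(\xi))\cdot\Delta D^kx_{l+1}+O\big(\Phi(A_lw^{(k)}_{l+1})\big).
\]
Since $\Delta D^kx_n=0$, solving this recursion and using \eqref{eq:Phi} yields
\[
\|\Delta D^kx_l\|\le C\sum_{l\le p<n}\Theta_{l,p}\Phi\big(A_pw^{(k)}_{p+1}\big)\le C\Phi\big(w^{(k+1)}_l\big).
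\]
At $l=m$ this bound holds in every chart containing both points. If a common chart was used, this follows from the bounds on the transition maps. If not, it follows from \eqref{eq:Dj} and $w_m^{(1)}\delta\ge c$. So $x_m$ has gauge $Cw_m^{(k+1)}$.

\emph{Weights.} The same estimates, inserted in the Fa\`a di Bruno formula for $g_l\circ z_{l+1}$, show that this function has gauge $CA_lw^{(k+1)}_{l+1}\le Cw^{(k+2)}_l$. By superadditivity, the sum of the gauges is a gauge for the sum. The proposition follows from \eqref{eq:sumw}, and its last assertion by letting $a\to\infty$.\qed

\subsection{Three standard estimates}

\begin{lemma}\label{lem:weighted}
Let $X$ be an open convex subset of a Banach space, and let $\psi:X\to M$ and $g:X\to\R$ have gauge $K\ge1$. For every admissible class $E$,
\[
\|e^g\,\phi\circ\psi\|_{E(X)}\le CK^{k+1}\sup_Xe^g\;\|\phi\|_E.
\]
If $E$ is regular and $\|D\psi\|\le\Theta$, then $\|\phi\|_E$ may be replaced by $\Theta^\sigma\|\phi\|_E+\|\phi\|_{E^-}$.
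\end{lemma}

\begin{proof}
We may assume $\Theta\le CK$. The $j$-th derivative is a finite sum of products of $e^g$, a derivative $D^i\phi\circ\psi$, and derivatives of $g$ and $\psi$ of total order $j$. The only term with $i=j$ is $e^g(D^j\phi\circ\psi)[D\psi,\dots,D\psi]$. This gives both assertions for $C^j_b$.

For $E=C^{j,\varpi'}$, take two points at distance $\delta$. If $K\delta\ge c$, then $\varpi'(\delta)\ge c/K$, and the $C^j_b$ bound suffices. Otherwise the segment between them is mapped into one chart. The increment of $D^j\phi\circ\psi$ is then at most $\|\phi\|_E\,\varpi'(C\Theta\delta)$. Every other factor has an increment at most $CK\varpi'(\delta)$ times the bound already used for it; for $j=k$ this uses $\varpi\le\varpi'$. Summing these contributions gives the result.
\end{proof}

The next lemma is the basic case of the parameter extraction theorem of \cite[Appendix C]{SR}.

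\begin{lemma}\label{lem:extract}
Let $\Psi(h,y)$ be $C^s$ on a product of convex open sets. Let $0<\beta\le1$ with $\beta<s$, and $t=|h-h'|\le1$. Then
\[
\|\Psi(h,\cdot)-\Psi(h',\cdot)\|_{C^{s-\beta}}\le Ct^\beta\|\Psi\|_{C^s}.
\]
\end{lemma}

\begin{proof}
Write $s=l+\alpha'$ with $0<\alpha'\le1$, and let $\|\Psi\|_{C^s}=1$. The supremum bounds are immediate, so consider two values of $y$ at distance $\delta\le1$. If $\beta<\alpha'$, the double difference of $\partial_y^l\Psi$ in $h$ and $y$ is at most $2\min(t,\delta)^{\alpha'}\le2t^\beta\delta^{\alpha'-\beta}$. If $\beta\ge\alpha'$, then $l\ge1$. By the mean value inequality in either variable, the double difference of $\partial_y^{l-1}\Psi$ is at most $\min(t\delta^{\alpha'},t^{\alpha'}\delta)\le t^\beta\delta^{1+\alpha'-\beta}$.
\end{proof}

The last lemma is the classical converse of Taylor's theorem.

\begin{lemma}\label{lem:converse}
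Let $\Phi$ map the ball $U$ into a Banach space, and let $\epsilon$ be nondecreasing with $\epsilon(0+)=0$. Suppose that for every $u\in U$ there is a polynomial $p_u$ of degree at most $d$, with coefficients at $u$ bounded uniformly in $u$, such that $p_u(u)=\Phi(u)$ and
\[
\|\Phi(v)-p_u(v)\|\le|v-u|^d\epsilon(|v-u|)\qquad(v\in U).
\]
Then $\Phi$ has bounded continuous derivatives up to order $d$, and $\|D^d\Phi(u)-D^d\Phi(v)\|\le C\epsilon(2|u-v|)$.
\end{lemma}

\begin{proof}
Let $\delta=|u-v|$. The ball $u+\frac{\delta}{\diam U}(U-u)$ has radius $\delta/2$. It lies in $U$, within $2\delta$ of both $u$ and $v$. On it, $\|p_u-p_v\|\le C\delta^d\epsilon(2\delta)$. Interpolation on lines and polarization give
\[
\|D^i(p_u-p_v)(v)\|\le C\delta^{d-i}\epsilon(2\delta)\qquad(0\le i\le d).
\]
Put $\Phi_i(u)=D^ip_u(u)$. For $i<d$ this inequality shows that $\Phi_i$ is differentiable with derivative $\Phi_{i+1}$. For $i=d$ it is the asserted bound.
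\end{proof}

\end{document}
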